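\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of subgeometric convergence\\ of Markov processes in the Wasserstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Butkovsky's theorem that a concave Lyapunov drift
condition, a nonexpanding metric $d$ and a $d$-small level set imply
subgeometric convergence of a Markov chain in the Wasserstein metric. The
rate comes from one inequality, proved by induction on the number of steps.
The argument gives explicit constants and removes the loss of $\varepsilon$
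in the exponent. We deduce the continuous time theorem, also without this
loss, from an explicit Lyapunov function for the skeleton chain.
\end{abstract}

\section{Introduction}

In this paper we reprove, in a slightly stronger form, the two general
convergence theorems of Butkovsky \cite[Theorems 2.1 and 2.4]{B}. They
apply to Markov processes whose transition probabilities may be mutually
singular, such as solutions of stochastic delay equations.

For irreducible chains, Douc, Fort, Moulines and Soulier \cite{DFMS} showed
that a drift condition with a concave function $\varphi$ leads to the rate
$1/\varphi(H_\varphi^{-1}(n))$ in total variation, where $H_\varphi$ is a
primitive of $1/\varphi$. Douc, Fort and Guillin \cite{DFG} treated
continuous time. Other proofs for total variation are due to Hairer
\cite{H} and to Ca\~nizo and Mischler \cite{CM}. Hairer, Mattingly and
Scheutzow \cite{HMS} dispensed with irreducibility by introducing $d$-small
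sets, and obtained exponential convergence in the Wasserstein metric for
linear $\varphi$.

Butkovsky \cite{B} extended this to concave $\varphi$, with the rate
$\varphi(H_\varphi^{-1}(cn))^{-(1-\varepsilon)}$. He builds an auxiliary
semimetric, proves a nonuniform contraction estimate for it, and solves a
nonlinear recursion along the times at which certain moments are small. A
further selection of times produces the invariant measure. Durmus, Fort and
Moulines \cite{DFM} found a coupling proof in discrete time, assuming
$\varphi'(u)\to0$ as $u\to\infty$. It passes from a sequence of drift
inequalities to moments of the successive return times to the coupling set,
and from these to the distance. Their result has no loss of $\varepsilon$
for logarithmic and polynomial $\varphi$. It also allows contraction over
several steps and controls the constant in subexponential rates, two matters
that we do not pursue. The books \cite[Chapter 4]{K} and
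\cite[Chapter 20]{DMPS} contain further treatments by coupling. In the
version stated in \cite[Proposition 2.1]{BKS}, which is based on \cite{B}
and \cite{K}, the rate is again raised to a power less than one. Our
comparisons of proofs refer to \cite{B} and \cite{DFM}; we have not made a
line-by-line comparison with the two books.

We obtain the rate from a single induction with two cases
(Lemma~\ref{Lkey}). No auxiliary semimetric, H\"older inequality, return
time or selection of good times is needed, and linear and sublinear
$\varphi$ are handled together. The resulting bound shows directly that the
Ces\`aro averages of the transition probabilities form a Cauchy sequence.
In continuous time, the hitting time estimates of \cite{B} are replaced by
one application of Jensen's inequality.

Several ingredients are borrowed. The functions
$u\mapsto H_\varphi^{-1}(H_\varphi(u)+t)$ and their concavity come from
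\cite{DFMS}; see also \cite{DFG,H}. The optimal coupling kernel was used for
this problem in \cite{DFM}. Weighing many visits to a small set against few
visits is an idea familiar from \cite{R} and \cite{DFM}. Ces\`aro averaging
goes back to Krylov and Bogoliubov, and the truncation that bounds the
moment of the invariant measure is the standard one, used also in
\cite[Lemma 4.1]{B}. The step that we believe to be new is to pay for each
visit to the $d$-small set by lowering the parameter $t$ by a constant.

We state the theorems in Section~\ref{S2}, illustrate the rate in
Section~\ref{S3}, and give complete proofs in Section~\ref{S4}.

\section{Main results}\label{S2}

Let $(E,d)$ be a metric space with its Borel $\sigma$-field, and let
$\mathcal P(E)$ be the set of probability measures on it. For a Markov
kernel $P$, a measurable $f\ge0$ and $\mu\in\mathcal P(E)$ we write
\[
\mu(f):=\int f\,d\mu,\qquad Pf(x):=\int f(y)\,P(x,dy),\qquad
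P\mu:=\int P(x,\cdot)\,\mu(dx).
\]
The \emph{Wasserstein distance} $W_d(\mu,\nu)$ is the infimum of
$\int d(x,y)\,\lambda(dx,dy)$ over the couplings $\lambda$ of $\mu$ and
$\nu$.

Throughout, $\varphi\colon\R_+\to\R_+$ is concave, differentiable on
$(0,\infty)$ and increasing to infinity, with $\varphi(0)=0$. We put
\[
H_\varphi(u):=\int_1^u\frac{dv}{\varphi(v)},\qquad u\ge1.
\]
Since $0<\varphi(v)\le\varphi(1)v$ for $v\ge1$, this is an increasing
bijection of $[1,\infty)$ onto $[0,\infty)$.

\begin{Theorem}\label{TD}
Let $P$ be a Markov kernel on $E$, let $V\colon E\to[0,\infty)$ be
measurable, and let $K\ge0$. Assume that:
\begin{enumerate}
\item[\rm(1)] $PV\le V-\varphi\circ V+K$;
\item[\rm(2)] $(E,d)$ is complete and separable;
\item[\rm(3)] $W_d(P(x,\cdot),P(y,\cdot))\le d(x,y)\le1$ for all $x,y\in E$;
\item[\rm(4)] for some $R>\varphi^{-1}(2K)$ the set
$L:=\{(x,y)\colon V(x)+V(y)\le R\}$ is $d$-small, meaning that for some
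$\rho>0$
\[
W_d(P(x,\cdot),P(y,\cdot))\le(1-\rho)\,d(x,y),\qquad(x,y)\in L.
\]
\end{enumerate}
Then $P$ has exactly one invariant probability measure $\pi$, and
$\pi(\varphi\circ V)\le K$. There are $C,c>0$, depending only on
$\varphi,K,R,\rho$, such that
\begin{equation}\label{rate}
W_d(P^n(x,\cdot),\pi)\le\frac{C+\varphi(V(x))}{\varphi(H_\varphi^{-1}(cn))},
\qquad x\in E,\ n\in\Z_+.
\end{equation}
\end{Theorem}

\begin{Remark}\label{Rem}
The assumptions are those of \cite[Theorem 2.1]{B}. The denominator in
\eqref{rate} is at least $\varphi(1)$, and $\varphi(v)\le\varphi(1)(1+v)$.
Hence, for every $\varepsilon>0$,
\[
W_d(P^n(x,\cdot),\pi)\le
\frac{C_1(1+V(x))}{\varphi(H_\varphi^{-1}(cn))^{1-\varepsilon}},
\qquad C_1:=\frac{C+\varphi(1)}{\varphi(1)^{\varepsilon}},
\]
which is the estimate stated there.
\end{Remark}

\begin{proof}[Sketch of the proof of Theorem~\ref{TD}]
Write $H=H_\varphi$, $r=H^{-1}$ and $U(x,y)=1+V(x)+V(y)$. Run two optimally
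coupled copies of the chain and give the pair a clock $t$, started at zero.
At each step outside $L$ the clock gains a constant $\theta$. At each step
in $L$ it is set back by a constant $b$, but never below zero. The mean of
$r(H(U)+t)$ then grows by at most a constant $B$ per step. So the
probability that the clock exceeds $2cn$ after $n$ steps is at most
$(U+Bn)/r(2cn)$. If it does not, and $c$ is small, then the pair has spent a
positive fraction of the time in $L$, and the contribution to the distance
is exponentially small. The factor $n$ is affordable because
$r(2cn)\ge cn\,\varphi(r(cn))$. Lemma~\ref{Lkey} expresses this alternative
as one inequality, so that the clock never has to be constructed.
\end{proof}

In continuous time, let $(P^t)_{t\ge0}$ be a Markov semigroup on $E$. As
usual, $P^t(x,A)$ is taken to be jointly measurable in $(t,x)$.

\begin{Theorem}\label{TC}
Let $V\colon E\to[0,\infty)$ be measurable, and let $K,t_0\ge0$. Assume
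that:
\begin{enumerate}
\item[\rm(1)] for all $t\ge0$,
\begin{equation}\label{cdrift}
P^tV+\int_0^tP^s(\varphi\circ V)\,ds\le V+Kt;
\end{equation}
\item[\rm(2)] $(E,d)$ is complete and separable;
\item[\rm(3)] $W_d(P^t(x,\cdot),P^t(y,\cdot))\le d(x,y)\le1$ for all
$x,y\in E$ and $t\ge t_0$;
\item[\rm(4)] $\{(x,y)\colon V(x)+V(y)\le R\}$ is $d$-small for $P^t$
whenever $R>0$ and $t\ge t_0$.
\end{enumerate}
Then the semigroup has exactly one invariant probability measure $\pi$, and
$\pi(\varphi\circ V)\le K$. There are $C,c>0$ such that
\begin{equation}\label{crate}
W_d(P^t(x,\cdot),\pi)\le
\frac{C\,(1+\varphi(V(x)))}{\varphi(H_\varphi^{-1}(ct))},
\qquad x\in E,\ t\ge0.
\end{equation}
\end{Theorem}

\begin{Remark}
By the argument of Remark~\ref{Rem}, this contains \cite[Theorem 2.4]{B}.
The strong Markov property, which is assumed there, is not needed. The proof
consists in applying Theorem~\ref{TD} to $P^h$ with the Lyapunov function
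$V+h\,\varphi\circ V$.
\end{Remark}

\section{Examples and applications}\label{S3}

For linear $\varphi$ the bound \eqref{rate} is exponential. For
$\varphi(u)=u^\kappa$ with $0<\kappa<1$ it is of order
$n^{-\kappa/(1-\kappa)}$. The result on stochastic delay equations in
\cite[Theorem 3.2]{B} is proved by checking the assumptions of
Theorem~\ref{TC}, so it holds with the bound \eqref{crate}.

The classical renewal chain shows that the denominator in \eqref{rate}
cannot in general be raised to a power greater than one. This example is not
used in the proofs.

\begin{Example}
Let $E=\Z_+$ with the discrete metric, $\varphi(u)=u^\kappa$,
$\beta=1/(1-\kappa)$ and $V(k)=k^\beta$. Fix $\eta>0$. For $k\ge1$ put
$P(k,\{k-1\})=1$ and $P(0,\{k\})=\delta k^{-1-\beta-\eta}$, and leave the
rest of the mass of $P(0,\cdot)$ at $0$. Choose $\delta>0$ so small that
$PV(0)\le1/4$. Since $(k-1)^\beta\le k^\beta-k^{\beta-1}$, the assumptions
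of Theorem~\ref{TD} hold with $K=1/4$, $R=1/2$ and $L=\{(0,0)\}$.

Invariance gives $\pi(\{k\})=\pi(\{0\})P(0,[k,\infty))$, whence
$\pi([m,\infty))\ge c_1m^{1-\beta-\eta}$ for $m\ge1$. The chain moves up only
from $0$, so $P^n(0,[m,\infty))\le nP(0,[m,\infty))\le c_2nm^{-\beta-\eta}$.
Taking for $m$ a large fixed multiple of $n$, we get
\[
W_d(P^n(0,\cdot),\pi)\ge c_3\,n^{-\kappa/(1-\kappa)-\eta},\qquad n\ge1,
\]
where $c_1,c_2,c_3$ are positive constants.
\end{Example}

\section{Proofs of the main results}\label{S4}

We use two general facts about a complete separable metric space $(E,d)$
with bounded metric. First, $(\mathcal P(E),W_d)$ is a complete metric space
\cite[Theorem 6.18]{V}. Second, optimal couplings can be chosen measurably
\cite[Corollary 5.22]{V}: for every Markov kernel $P$ on $E$ there is a
Markov kernel $Q$ on $E\times E$ such that $Q((x,y),\cdot)$ is a coupling of
$P(x,\cdot)$ and $P(y,\cdot)$, and
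\[
Qd(x,y)=W_d(P(x,\cdot),P(y,\cdot)).
\]
If $\lambda$ is a coupling of $\mu$ and $\nu$, then $Q^n\lambda$ is a
coupling of $P^n\mu$ and $P^n\nu$. In particular, condition (3) of
Theorem~\ref{TD} gives
\begin{equation}\label{nonexp}
W_d(P\mu,P\nu)\le W_d(\mu,\nu),\qquad\mu,\nu\in\mathcal P(E).
\end{equation}

Since $\varphi$ is concave and increasing with $\varphi(0)=0$, for
$u,v\ge0$, $w>0$ and $A\ge1$ we have
\begin{equation}\label{phi}
\varphi(u+v)\le\varphi(u)+\varphi(v),\qquad
\varphi(Au)\le A\varphi(u),\qquad
1\wedge\frac uw\le\frac{\varphi(u)}{\varphi(w)}.
\end{equation}
Write $H:=H_\varphi$ and $r:=H^{-1}$. Then $H$ is concave, $r$ is convex,
$r(0)=1$ and $r'=\varphi\circ r$. Moreover, for each $t\ge0$,
\begin{equation}\label{conc}
u\mapsto r(H(u)+t)\quad\text{is concave on }[1,\infty).
\end{equation}
Indeed, its derivative $r'(H(u)+t)/r'(H(u))$ is nonincreasing in $u$,
because $(\log r')'=\varphi'\circ r$ is nonincreasing.

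Until the end of the proof of Theorem~\ref{TD} we work under its
assumptions. Put $U(x,y):=1+V(x)+V(y)$ and define the positive constants
\[
\theta:=\frac{\varphi(R)-2K}{\varphi(R)+\varphi(1)},\qquad
B:=1+R+2K,\qquad b:=H(B),\qquad\gamma:=\frac{\rho}{\theta+b}.
\]

\begin{Lemma}\label{Lkey}
For all $n\in\Z_+$ and $s,t\ge0$, we have on $E\times E$
\begin{equation}\label{key}
Q^nd\le e^{\gamma(s-t-\theta n)}\,d+\frac{r(H(U)+t)+Bn}{r(s)}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $s$. We use induction on $n$, for all $t$ at once. Let $n=0$. If
$t\le s$, the first term on the right is at least $d$. If $t>s$, the second
term is at least $1\ge d$.

Suppose that \eqref{key} holds for $n$. Write it with an arbitrary $t'\ge0$
in place of $t$ and apply $Q$. By \eqref{conc} and Jensen's inequality,
\begin{equation}\label{step}
Q^{n+1}d\le e^{\gamma(s-t'-\theta n)}\,Qd+\frac{r(H(QU)+t')+Bn}{r(s)}.
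\end{equation}
Now fix $t\ge0$ and a point $(x,y)$, and let $v:=V(x)+V(y)$. At this point,
condition (1) and \eqref{phi} give $1\le QU\le U-\varphi(v)+2K$.

\emph{Case 1: $v>R$.} Here $Qd\le d$ and, by the concavity of $H$,
\[
H(QU)\le H(U)-\frac{\varphi(v)-2K}{\varphi(1+v)}
\le H(U)-\frac{\varphi(v)-2K}{\varphi(v)+\varphi(1)}\le H(U)-\theta.
\]
Thus \eqref{step} with $t'=t+\theta$ gives \eqref{key} for $n+1$.

\emph{Case 2: $v\le R$.} Here $Qd\le e^{-\rho}d=e^{-\gamma(\theta+b)}d$ and
$H(QU)\le b$. Take $t'=(t-b)\vee0$. Then
\[
e^{-\gamma t'}Qd\le e^{-\gamma(t+\theta)}d,\qquad
r(H(QU)+t')\le r(t\vee b)\le r(H(U)+t)+B,
\]
and again \eqref{step} gives \eqref{key} for $n+1$.
\end{proof}

\begin{Lemma}\label{Ltwo}
Let $c:=\gamma\theta/(2\gamma+\varphi(1))$ and $C_0:=2\varphi(1)+B/c$. For
all $\mu,\nu\in\mathcal P(E)$ and $n\in\Z_+$,
\[
W_d(P^n\mu,P^n\nu)\le
\frac{C_0+\mu(\varphi\circ V)+\nu(\varphi\circ V)}{\varphi(r(cn))}.
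\]
\end{Lemma}

\begin{proof}
Take $t=0$ and $s=2cn$ in \eqref{key}. Since $d\le1$ and $Q^nd\le1$,
\[
Q^nd\le e^{-\varphi(1)cn}+\frac{Bn}{r(2cn)}
+\Bigl(1\wedge\frac{U}{r(2cn)}\Bigr).
\]
Let $\psi:=\varphi(r(cn))=r'(cn)$. From $r'\le\varphi(1)r$ we get
$\psi\le\varphi(1)e^{\varphi(1)cn}$, so the first term is at most
$\varphi(1)/\psi$. By convexity $r(2cn)\ge cn\psi$, so the second is at most
$B/(c\psi)$. By \eqref{phi}, the third is at most
\[
\frac{\varphi(U(x,y))}{\varphi(r(2cn))}\le
\frac{\varphi(1)+\varphi(V(x))+\varphi(V(y))}{\psi}.
\]
It remains to integrate with respect to $\mu\otimes\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
For $m\ge1$ let $\mu_m^x:=\frac1m\sum_{i=0}^{m-1}P^i(x,\cdot)$. Iterating
condition (1) gives $P^mV+\sum_{i<m}P^i(\varphi\circ V)\le V+mK$, so
\begin{equation}\label{ces}
\mu_m^x(\varphi\circ V)\le K+V(x)/m.
\end{equation}

Fix $x$ and write $\mu_m=\mu_m^x$. The measures $\mu_m$ and $P\mu_m$ have a
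common part of mass $1-1/m$, so $W_d(\mu_m,P\mu_m)\le1/m$. By
\eqref{nonexp}, $W_d(\mu_m,P^n\mu_m)\le n/m$. The triangle inequality,
Lemma~\ref{Ltwo} and \eqref{ces} now yield
\[
W_d(\mu_m,\mu_k)\le\frac nm+\frac nk+\frac{C_0+2K+2V(x)}{\varphi(r(cn))}.
\]
Letting $m,k\to\infty$ and then $n\to\infty$, we see that $(\mu_m)$ is a
Cauchy sequence. Its limit is invariant, because $P$ is $W_d$-continuous by
\eqref{nonexp} and $W_d(\mu_m,P\mu_m)\to0$.

Let $\pi$ be any invariant probability measure. By \eqref{ces}, for $M>0$,
\begin{equation}\label{trunc}
\pi\bigl((\varphi\circ V)\wedge M\bigr)
=\int\mu_m^x\bigl((\varphi\circ V)\wedge M\bigr)\,\pi(dx)
\le\pi\bigl((K+V/m)\wedge M\bigr).
\end{equation}
Let $m\to\infty$ and then $M\to\infty$. Dominated and monotone convergence
give $\pi(\varphi\circ V)\le K$. Lemma~\ref{Ltwo} with $\mu=\delta_x$ and
$\nu=\pi$ now gives \eqref{rate} with $C=C_0+K$. In particular $\pi$ is the
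limit of $P^n(x,\cdot)$, and is therefore unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Put $h:=t_0+1$, $f:=\varphi\circ V$ and $\widetilde V:=V+hf$. For
$0\le s\le h$, \eqref{cdrift} gives $P^{h-s}V\le V+Kh$. By Jensen's
inequality and \eqref{phi}, $P^{h-s}f\le f+\varphi(Kh)$, and so
$P^hf\le P^sf+\varphi(Kh)$. Integrating over $s\in[0,h]$ and using
\eqref{cdrift} once more, we obtain
\[
P^h\widetilde V\le P^hV+\int_0^hP^sf\,ds+h\varphi(Kh)
\le\widetilde V-hf+Kh+h\varphi(Kh).
\]
We have $\widetilde V\le(1+h\varphi(1))(1+V)$. Hence, with
$a:=h/(1+h\varphi(1))$, \eqref{phi} gives
\begin{equation}\label{comp}
a\,\varphi\circ\widetilde V\le h\varphi(1)+hf.
\end{equation}
Consequently
\[
P^h\widetilde V\le\widetilde V-a\,\varphi\circ\widetilde V
+h\bigl(K+\varphi(Kh)+\varphi(1)\bigr).
\]
Since $\widetilde V\ge V$, every set
$\{(x,y)\colon\widetilde V(x)+\widetilde V(y)\le R\}$ is $d$-small for
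$P^h$. Thus Theorem~\ref{TD} applies to $P^h$, $\widetilde V$ and
$a\varphi$, and $P^h$ has a unique invariant probability measure $\pi$. In
view of \eqref{comp} and the identity $H_{a\varphi}^{-1}(t)=r(at)$, there
are $C',c'>0$ such that
\begin{equation}\label{skel}
W_d(P^{nh}(x,\cdot),\pi)\le\frac{C'(1+f(x))}{\varphi(r(c'n))},
\qquad x\in E,\ n\in\Z_+.
\end{equation}

Each $P^t\pi$ is invariant for $P^h$ and so equals $\pi$. Hence $\pi$ is the
unique invariant probability measure of the semigroup. By \eqref{cdrift},
the measures $\mu_m^x:=\frac1m\int_0^mP^s(x,\cdot)\,ds$ satisfy \eqref{ces}.
Therefore \eqref{trunc} holds for them too, and $\pi(f)\le K$.

Finally, let $t\ge4h$ and $n:=\lfloor t/h\rfloor-1$. Then $n\ge t/(2h)$ and
$t-nh\ge t_0$. Applying \eqref{nonexp} to the kernel $P^{t-nh}$, we get
$W_d(P^t(x,\cdot),\pi)\le W_d(P^{nh}(x,\cdot),\pi)$, and \eqref{skel} gives
\eqref{crate} with $c=c'/(2h)$. Since $W_d\le1$, the choice
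$C=C'\vee\varphi(r(2c'))$ also covers $t<4h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Butkovsky, O. (2014). Subgeometric rates of convergence of
Markov processes in the Wasserstein metric. \emph{Ann. Appl. Probab.}
\textbf{24} 526--552. arXiv:1211.4273.

\bibitem{BKS} Butkovsky, O., Kulik, A. and Scheutzow, M. (2020). Generalized
couplings and ergodic rates for SPDEs and other Markov models.
\emph{Ann. Appl. Probab.} \textbf{30} 1--39.

\bibitem{CM} Ca\~nizo, J. A. and Mischler, S. (2021). Harris-type results on
geometric and subgeometric convergence to equilibrium for stochastic
semigroups. arXiv:2110.09650.

\bibitem{DFG} Douc, R., Fort, G. and Guillin, A. (2009). Subgeometric rates
of convergence of $f$-ergodic strong Markov processes.
\emph{Stochastic Process. Appl.} \textbf{119} 897--923.

\bibitem{DFMS} Douc, R., Fort, G., Moulines, E. and Soulier, P. (2004).
Practical drift conditions for subgeometric rates of convergence.
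\emph{Ann. Appl. Probab.} \textbf{14} 1353--1377.

\bibitem{DMPS} Douc, R., Moulines, E., Priouret, P. and Soulier, P. (2018).
\emph{Markov Chains}. Springer, Cham.

\bibitem{DFM} Durmus, A., Fort, G. and Moulines, \'E. (2016). Subgeometric
rates of convergence in Wasserstein distance for Markov chains.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} 1799--1822.

\bibitem{H} Hairer, M. (2021). Convergence of Markov processes. Lecture
notes, \texttt{hairer.org/notes/Convergence.pdf}.

\bibitem{HMS} Hairer, M., Mattingly, J. C. and Scheutzow, M. (2011).
Asymptotic coupling and a general form of Harris' theorem with applications
to stochastic delay equations. \emph{Probab. Theory Related Fields}
\textbf{149} 223--259.

\bibitem{K} Kulik, A. (2018). \emph{Ergodic Behavior of Markov Processes:
With Applications to Limit Theorems}. De Gruyter, Berlin.

\bibitem{R} Rosenthal, J. S. (1995). Minorization conditions and convergence
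rates for Markov chain Monte Carlo. \emph{J. Amer. Statist. Assoc.}
\textbf{90} 558--566.

\bibitem{V} Villani, C. (2009). \emph{Optimal Transport: Old and New}.
Springer, Berlin.

\end{thebibliography}

\end{document}
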